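\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\proj}{\mathrm{proj}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
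\DeclareMathOperator{\gr}{gr}
\newcommand{\Hzero}{\texttt{(H0)}}
\newcommand{\Hone}{\texttt{(H1)}}
\newcommand{\Hplus}{\texttt{(H1+)}}
\newcommand{\Hepi}{\texttt{(H2epi)}}
\newcommand{\Hproj}{\texttt{(H2proj)}}

\title{Generalized bialgebras and minimal props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loday's structure theorem describes the connected bialgebras of a given type when the canonical map $\varphi$ from free algebras to cofree coalgebras is a split surjection. We prove a structure theorem which, in characteristic zero, holds for every type with distributive compatibility relations. Each connected bialgebra $\cH$ is naturally isomorphic, as a vector space, to $\cZ(e\cH)$, where $\cZ$ is the image of $\varphi$ and $e$ is a natural idempotent. The functor $\cH\mapsto e\cH$ is an equivalence with the connected gebras over a minimal prop. Over an arbitrary field the idempotent exists exactly when $\cZ$ is a projective $\mathbf S$-module, and a filtered form of the isomorphism always holds. We give a normal form for the minimal prop, compute this prop in two cases, and show that it need not come from a pair of operads.
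\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to extend the structure theorem for generalized bialgebras to types of bialgebras which are not determined by their primitive part.

Following Loday \cite{L}, a type $\cC^c$-$\cA$ is given by an operad $\cA$ of operations, an operad $\cC$ of cooperations, and compatibility relations. His theorem \cite[Theorem 2.5.1]{L} is stated in characteristic zero under three hypotheses:

\smallskip
\noindent\Hzero\ \emph{an operation followed by a cooperation can always be rewritten with the cooperations first;}

\noindent\Hone\ \emph{the free algebra $\cA(V)$ is a bialgebra in which $V$ is primitive;}

\noindent\Hepi\ \emph{the canonical map $\varphi(V):\cA(V)\to\cC^c(V)$ has a natural coalgebra section.}
\smallskip

\noindent The conclusion is that a connected bialgebra $\cH$ satisfies $U(\Prim\cH)\cong\cH\cong\cC^c(\Prim\cH)$. For cocommutative Hopf algebras these are the Cartier--Milnor--Moore (CMM) and Poincar\'e--Birkhoff--Witt (PBW) theorems.

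The last hypothesis is a real restriction. It fails for ordinary Hopf algebras, and for the duplicial bialgebras with two coproducts left aside in \cite[\S5.8]{L}. In such cases the primitive part does not generate $\cH$. We replace $\cC^c$ by the image $\cZ$ of $\varphi$, and $\Prim\cH$ by a larger natural summand of $\cH$.

\medskip
\noindent\textbf{Structure Theorem.} \emph{Let $\cC^c$-$\cA$ be any type satisfying \Hzero{} over a field of characteristic zero. There are a natural idempotent $e$ and a filtered prop $\cM$ with the following properties.}

\noindent (a) \emph{For every connected bialgebra $\cH$, the operations induce a natural linear isomorphism $\cZ(e\cH)\cong\cH$.}

\noindent (b) \emph{The functor $\cH\mapsto e\cH$ is an equivalence from connected bialgebras to connected $\cM$-gebras.}
\medskip

When \Hone{} fails, $\cZ$ is computed after discarding relations (Lemma \ref{cover}). We call $\cM$ the \emph{minimal prop}. If $\varphi$ is surjective, then $e\cH=\Prim\cH$, the prop $\cM$ is that of the primitive operad, and we recover Loday's theorem. For any mixed distributive law there are factorizations of $\mathbf S$-modules
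\[
\cA\cong\cZ\circ\cP,\qquad \cC^c\cong\cZ\circ\cQ^c,
\]
and each element of $\cM$ has a unique normal form made of cooperations from $\cQ$ followed by operations from $\cP$ (Theorem \ref{normal}). Thus the theorem cancels the common factor $\cZ$ from the algebra side and the coalgebra side at once.

We also settle two natural questions of sharpness. The first concerns the ground field. Over any field the idempotent $e$ exists if and only if

\smallskip
\noindent\Hproj\ \emph{each $\cZ(n)$ is a projective $\KK[S_n]$-module,}
\smallskip

\noindent and the whole theorem then holds (Theorem \ref{main}, Proposition \ref{sharp}). Even without \Hproj, every connected bialgebra has a natural filtration whose associated graded bialgebra is some $\cZ(V)$ (Theorem \ref{degen}). The second question is whether $\cM$ is always described by two operads satisfying \Hzero{} and \Hone. It is not (Proposition \ref{counter}).

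Here is the closest earlier work. The case where $\varphi$ is bijective was put in a categorical setting by Livernet, Mesablishvili and Wisbauer \cite{LMW}, and extended to confluence laws by Burgunder and Delcroix-Oger \cite{BD}. Dotsenko and Tamaroff \cite{DT} characterized the operad morphisms which have a functorial PBW theorem. We know of no earlier general theorem in which $\varphi$ is neither surjective nor injective. For the particular type of Hopf algebras, the model is the dequantization theorem of Etingof and Kazhdan \cite{EK}, in the form given by Enriquez and Etingof \cite{EE} with completed props. For that type their result is finer than ours, since it identifies the relations as those of Lie bialgebras. We do not reprove it, and we do not obtain closed formulas for the relations of $\cM$ in general. Theorem \ref{degen} extends Browder's biprimitive form of a Hopf algebra \cite{B}, and its corollary extends a result of Aguiar and Lauve \cite{AL}.

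The proof rests on one observation: the natural operators which vanish on the bialgebras $\cZ(V)$ act locally nilpotently on all connected bialgebras. Hence idempotents and isomorphisms can be lifted from $\cZ(V)$. This is a monoidal version of the passage from an algebra to its basic algebra. The filtration we use is of the kind found in highest weight and triangular categories \cite{CPS,SS}, and the resulting equivalence is akin to theorems of Dold--Kan type \cite{LS}. The first approximation to $e$ is Loday's infinite product \cite[\S2.5.2]{L}.

The \textbf{first} section introduces $\cZ$ and the natural operators. The \textbf{second} proves the structure theorem. The \textbf{third} derives its consequences and the normal form. The \textbf{fourth} treats arbitrary characteristic, and the \textbf{fifth} contains the examples.

\medskip
\noindent\textbf{Notation, convention.} The field $\KK$ is arbitrary unless we say otherwise. The operads of a type are zero in arity $0$, equal to $\KK\,\id$ in arity $1$, and finite dimensional in each arity. The arity of $\mu$ is $|\mu|$, and \emph{nontrivial} means of arity at least $2$. For a bialgebra $\cH$ we put
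\[
F_r\cH=\{x\in\cH\mid \delta x=0\text{ for all cooperations with }|\delta|>r\},\qquad \Prim\cH=F_1\cH ,
\]
and $\cH$ is \emph{connected} if $\cH=\bigcup_rF_r\cH$. The span of the values of the operations of arity at least $r$ is $\cH^r$. The cofree connected coalgebra is $\cC^c(V)=\bigoplus_n\Hom_{S_n}(\cC(n),V^{\ot n})$. The letters $v_1,v_2,\dots$ are independent variables. For a functor $X$ graded by the degrees in these variables, $X^{\ot n}(r)$ is the part of $X(\KK v_1\oplus\dots\oplus\KK v_r)^{\ot n}$ which is linear in each variable. In a prop, the component $(m,n)$ has $m\ge1$ inputs and $n\ge1$ outputs. A representation of a prop is called a \emph{gebra}.

\section{Generalized bialgebra and natural operators}

We first dispose of the hypothesis \Hone. Then we construct the bialgebras $\cZ(V)$ and the prop in which all computations take place.

\subsection{Monomials and hypotheses}\label{hyp}
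A \emph{monomial} from $\cH^{\ot m}$ to $\cH^{\ot n}$ is an expression
\[
(\mu_1\ot\dots\ot\mu_n)\,\omega\,(\delta_1\ot\dots\ot\delta_m),\qquad \omega\in\KK[S_r],\quad r=\sum|\mu_i|=\sum|\delta_j| ,
\]
with operations $\mu_i$ and cooperations $\delta_j$. We call $r$ its \emph{width}; note that $r\ge\max(m,n)$. Hypothesis \Hzero{} says that each composite $\delta\mu$ equals a finite sum of monomials. \emph{We assume it throughout.} Further relations are allowed. The type is \emph{nonsymmetric} if both operads are, and these sums involve no permutations.

If $x_j\in F_{r_j}\cH$, then $x_1\ot\dots\ot x_m$ is killed by all monomials of width greater than $\sum r_j$. Therefore
\begin{equation}\label{opF}
\mu(F_{r_1}\cH,\dots,F_{r_m}\cH)\subset F_{r_1+\dots+r_m}\cH .
\end{equation}
On primitive elements, $\delta\mu$ is given by its monomials of width $|\mu|$, which contain no nontrivial cooperation. So under \Hone{} the bialgebra structure of $\cA(V)$ is unique, natural and connected, and it preserves the degree in each variable. For the same reason any linear map $V\to\Prim\cH$ extends to a bialgebra map $\cA(V)\to\cH$.

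We shall sometimes use a stronger form of \Hone:

\smallskip
\noindent\Hplus\ \emph{for every connected $\cC$-coalgebra $D$, the algebra $\cA(D)$ is a bialgebra having $D$ as a subcoalgebra.}
\smallskip

\noindent It holds for the types defined by a mixed distributive law \cite{FM,LMW}. By \eqref{opF}, $\cA(D)$ is connected.

A \emph{cover} of a type is another type whose operads surject onto $\cA$ and $\cC$, in such a way that every bialgebra of the first type becomes one of the second. This does not affect connectedness.

\begin{lemma}\label{cover}
Every type has a cover satisfying \Hzero{} and \Hplus. A nonsymmetric type has a nonsymmetric such cover.
\end{lemma}

\begin{proof}
Choose bases of the nontrivial operations and cooperations (of the nonsymmetric ones in the second case). Let $\tilde\cA$ and $\tilde\cC$ be the free operads on these bases, with no symmetries. For each pair of basis elements choose one expression of $\delta\mu$ as a sum of monomials, expanded so that each $\mu_i$ and $\delta_j$ is a basis element or the identity. Impose only these relations. On
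\[
\tilde\cA(D)=D\oplus\bigoplus_\mu\tilde\cA(D)^{\ot|\mu|}
\]
they define the generating cooperations by induction on the height of trees, and there is nothing else to satisfy. This gives \Hplus.

Call a \emph{layer} a tensor product of generating operations (or of generating cooperations) and identities, composed with permutations. A layer of operations followed by a layer of cooperations is a sum of composites of two layers in the opposite order. Every operation or cooperation is a linear combination of composites of layers, so finitely many such exchanges give \Hzero.
\end{proof}

\begin{lemma}\label{biideal}
Let $\cH$ be a connected bialgebra and let $\pi:\cH\to V$ be a linear map vanishing on $\cH^2$. The image of the induced coalgebra map $\cH\to\cC^c(V)$ is a quotient bialgebra of $\cH$.
\end{lemma}

\begin{proof}
We must show that the kernel $K=\bigcap_\delta\Ker(\pi^{\ot|\delta|}\delta)$ is an ideal. Expand $\pi^{\ot|\delta|}\delta\mu(x_1,\dots,x_m)$ by \Hzero. The monomials containing a nontrivial operation contribute zero. The others give terms $\omega(\pi^{\ot|\delta_1|}\delta_1x_1\ot\dots\ot\pi^{\ot|\delta_m|}\delta_mx_m)$, which vanish if some $x_j$ lies in $K$.
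\end{proof}

\subsection{The Nichols bialgebra}
Suppose \Hone{} holds. The projection $\proj:\cA(V)\to V$ induces the map $\varphi(V)$. By Lemma \ref{biideal} its image $\cZ(V)$ is a connected bialgebra, graded by the degree in $V$. We name it after the analogous construction in \cite{N}. Its multilinear part is
\[
\cZ(n)=\cA(n)\big/\{\mu\mid\delta\mu(v_1,\dots,v_n)=0\text{ for all }\delta\in\cC(n)\}.
\]
If \Hone{} fails, we fix a cover as in Lemma \ref{cover} and let $\cZ$ be that of the cover. If \Hone{} holds, ``the cover'' means the type itself.

Hypothesis \Hproj{} is automatic in characteristic zero. It also holds for nonsymmetric types over any field. Indeed, for nonsymmetric $\delta$ and $\mu$ of arity $n$, the tensor $\delta\mu(v_1,\dots,v_n)$ is a multiple of $v_1\ot\dots\ot v_n$, so $\cZ(n)$ is free.

\begin{lemma}\label{recZ}
Let $G$ be a connected bialgebra generated by $V=\Prim G$, with $G=V\oplus G^2$. Then $G\cong\cZ(V)$ as bialgebras.
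\end{lemma}

\begin{proof}
Pass to the cover. The map $\varphi(V)$ is the composite of the surjection $\cA(V)\to G$ with the coalgebra map $G\to\cC^c(V)$ induced by the projection onto $V$. The latter is injective: if $x\in F_rG\smallsetminus F_{r-1}G$, then for some $\delta\in\cC(r)$ the tensor $\delta x$ is a nonzero element of $V^{\ot r}$.
\end{proof}

\subsection{The prop of natural operators}\label{natural}
Consider series $\sum_rb_r$, where $b_r$ is a finite sum of monomials of width $r$ from $\cH^{\ot m}$ to $\cH^{\ot n}$. If $\cH$ is connected, each tensor is killed by almost all the $b_r$. So the series defines a natural transformation on connected bialgebras, which we call a \emph{natural operator}. Let $\cN(m,n)$ be the space of these transformations. Let $\cN_{\ge r}(m,n)$ be the subspace of those given by a series with all widths at least $r$.

A composite of monomials of widths $r$ and $s$ is a finite sum of monomials of width at least $\max(r,s)$. To see this, apply \Hzero{} to the middle part, which goes from $\cH^{\ot s}$ to $\cH^{\ot r}$. Hence $\cN$ is a prop, and $\cN_{\ge r}$ is stable under composition with $\cN$ on both sides. The following facts are clear from the definition.
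\begin{itemize}
\item We have $\cN(m,n)=\cN_{\ge\max(m,n)}(m,n)$.
\item Each quotient $\cN(m,n)/\cN_{\ge r}(m,n)$ is finite dimensional.
\item The filtration is separated and complete.
\end{itemize}

A gebra $X$ over a prop with such a filtration is \emph{connected} if each element of each $X^{\ot m}$ is killed by the $r$-th step of the filtration for some $r$, whatever the number of outputs. Connected $\cN$-gebras are the same as connected bialgebras. Indeed the defining relations hold in $\cN$, we have $\cC(n)\to\cN_{\ge n}(1,n)$, and the tails of a series eventually kill any given tensor.

\section{Structure theorem}

An \emph{Eulerian idempotent} is an idempotent natural operator $e$ of the cover which acts on every $\cZ(V)$ as the projection onto $V$ along the higher degrees. It restricts to the bialgebras of the given type. With $\cN$ the prop of the given type, we define the \emph{minimal prop} by
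\[
\cM(m,n)=e^{\ot n}\,\cN(m,n)\,e^{\ot m},\qquad \cM_{\ge r}=\cM\cap\cN_{\ge r}.
\]
Its identities and permutations are the operators $\sigma e^{\ot n}$. If $\cH$ is a connected bialgebra, then $e\cH$ is a connected $\cM$-gebra.

\begin{thm}[Structure Theorem]\label{main}
Let $\cC^c$-$\cA$ be a type satisfying \Hzero{} and \Hproj{} over any field. Then $\cZ(V)$ is the Schur functor of the $\mathbf S$-module $\cZ$, and an Eulerian idempotent exists. For any such idempotent $e$:

\noindent{\rm(a)} for every connected bialgebra $\cH$, the map $\alpha:\cZ(e\cH)\to\cH$ given by any equivariant lifting of $\cZ$ to operations of the cover is bijective;

\noindent{\rm(b)} the functor $\cH\mapsto e\cH$ is an equivalence from connected bialgebras to connected $\cM$-gebras, with an inverse $U$ such that $U(\fg)=\cZ(\fg)$ as a vector space;

\noindent{\rm(c)} the filtered prop $\cM$ does not depend on $e$, up to isomorphism. Under \Hone{} the only idempotents of $\cM(1,1)$ are $0$ and $e$.
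\end{thm}

In \ref{nil}--\ref{proofa} we work with the cover, so that \Hone{} holds. The operators and identities obtained there restrict to the given type. Let $\cJ\subset\cN$ be the ideal of natural operators which vanish on all the $\cZ(V)$.

\begin{lemma}\label{nil}
We have $\cN_{\ge r}\,\cJ\,\cN_{\ge r}\subset\cN_{\ge r+1}$. Consequently any composite of at least $2^r$ elements of $\cJ$ lies in $\cN_{\ge r}$.
\end{lemma}

\begin{proof}
An element of $\cN(r,r)$ has the form $\omega+w$, with $\omega\in\KK[S_r]$ and $w\in\cN_{\ge r+1}$. The operator $w$ kills $v_1\ot\dots\ot v_r\in\cZ(V)^{\ot r}$. So if $\omega+w\in\cJ$, then $\omega=0$. Thus $\cJ(r,r)\subset\cN_{\ge r+1}$.

Modulo $\cN_{\ge r+1}$, an element of $\cN_{\ge r}$ is a finite sum of composites $ac$, where $c$ has $r$ outputs. For $b\in\cJ$ we have $(ac)b(a'c')=a(cba')c'$ with $cba'\in\cJ(r,r)$. This proves the inclusion. Since $\cN=\cN_{\ge1}$, induction shows that composites of $2^{r-1}-1$ elements of $\cJ$ lie in $\cN_{\ge r}$.
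\end{proof}

\subsection{Dual families of operations and cooperations}\label{dual}
By \Hproj{} we can write $\cZ(d)\cong\bigoplus_{d_i=d}f_i\KK[S_d]$, a finite sum, with idempotents $f_i\in\KK[S_{d_i}]$. The unique index with $d_i=1$ is called $0$. An equivariant lifting $\cZ\to\cA$ amounts to operations $\mu_i=\mu_if_i$ lifting the generators $f_i$. Fix one.

For $\delta\in\cC(d)$ and $\mu\in\cA(d)$, the composite $\delta\mu$ acts on $V^{\ot d}$ as an element of $\KK[S_d]$. In this way $\delta$ defines a map of right modules $\cZ(d)\to\KK[S_d]$. Every such map arises from some $\delta$. Indeed a module map is determined by the coefficient of the identity permutation, which is a linear form on $\cZ(d)$. The forms coming from $\cC(d)$ have zero common kernel, by the definition of $\cZ(d)$ and the stability of $\cC(d)$ under $S_d$.

So there are cooperations $\delta_i=f_i\delta_i$ of arity $d_i$ such that, when $d_i=d_j$,
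\begin{equation}\label{duality}
\delta_j\mu_i=[i=j]\,f_i\quad\text{on }V^{\ot d_i}.
\end{equation}
Here $[i=j]$ is $1$ if $i=j$ and $0$ otherwise. The degree $d$ part of $\cZ(V)$ is spanned by the spaces $\mu_i(V^{\ot d})$ with $d_i=d$. By \eqref{duality}, the $\mu_i$ therefore identify
\begin{equation}\label{schur}
\cZ(V)=\bigoplus_i f_iV^{\ot d_i},
\end{equation}
which is the Schur functor of $\cZ$.

\begin{lemma}\label{fitting}
Any $t\in\cN(1,1)$ is locally finite on connected bialgebras. The Fitting projection onto $\bigcup_k\Ker t^k$, along the summand where $t$ is invertible, is a natural operator.
\end{lemma}

\begin{proof}
Let $m_r=X^kq$, with $q(0)\ne0$, be the minimal polynomial of $t$ in $\cN(1,1)/\cN_{\ge r}(1,1)$. Choose a polynomial $p_r$ congruent to $1$ modulo $X^k$ and to $0$ modulo $q$. Since $m_r$ divides $m_{r+1}$, we have $p_{r+1}(t)-p_r(t)\in\cN_{\ge r}$. So $p_r(t)$ converges. If $x$ is killed by $\cN_{\ge r}$, then $m_r(t)x=0$, and $p_r(t)x$ is the Fitting projection of $x$.
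\end{proof}

\subsection{The Eulerian idempotent}
Put $w_d=\sum_{d_i=d}\mu_i\delta_i\in\cN_{\ge d}(1,1)$. On $\cZ(V)$ it preserves the degree, vanishes in degrees less than $d$, and is the identity in degree $d$. Hence the convergent product
\[
e_0=(\id-w_2)(\id-w_3)\cdots
\]
acts on $\cZ(V)$ as the projection onto $V$. It need not be idempotent on other bialgebras. Lemma \ref{fitting}, applied to $t=\id-e_0$, yields an Eulerian idempotent.

\subsection{Proof of (a)}\label{proofa}
Let $e$ be any Eulerian idempotent, and put
\[
\varepsilon_i=f_ie^{\ot d_i},\qquad\alpha_i=\mu_ie^{\ot d_i},\qquad\beta_i=e^{\ot d_i}\delta_i .
\]
Let $\cH$ be connected and $\fg=e\cH$. In the decomposition \eqref{schur}, the $\alpha_i$ are the components of $\alpha:\cZ(\fg)\to\cH$. Since $\beta_i\in\cN_{\ge d_i}$, the $\beta_i$ are the components of a map $\beta:\cH\to\cZ(\fg)$.

For $\cH=\cZ(V)$ these two maps are inverse to each other. This follows from \eqref{duality} and \eqref{schur}, because $\beta_j\alpha_i=0$ for degree reasons when $d_i\ne d_j$. Therefore
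\[
u:=\sum_i\alpha_i\beta_i\in\id+\cJ,\qquad \nu_{ji}:=\beta_j\alpha_i-[i=j]\,\varepsilon_i\in\cJ .
\]

Return to a general $\cH$. By Lemma \ref{nil} the series $\sum_k(\id-u)^k$ converges in $\cN(1,1)$. So $\alpha\beta=u$ is invertible.

Next let $y\in f_i\fg^{\ot d_i}$, and choose $r$ such that $\cN_{\ge r}$ kills $y$. Each component of $(\beta\alpha-\id)^ky$ is a finite sum of composites of $k$ operators $\nu$, applied to $y$. It vanishes for $k\ge2^r$, by Lemma \ref{nil}. Thus $\beta\alpha-\id$ is locally nilpotent, and $\beta\alpha$ is invertible.

It follows that $\alpha$ and $\beta$ are both bijective. The components of $\alpha^{-1}$ are the natural operators $\kappa_i=\beta_iu^{-1}$. They satisfy $\kappa_i=\varepsilon_i\kappa_i$ and
\begin{equation}\label{split}
\kappa_j\alpha_i=[i=j]\,\varepsilon_i,\qquad\sum_i\alpha_i\kappa_i=\id,\qquad\alpha_0=e .
\end{equation}

\subsection{Proof of (b)}
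We now work with the given type and use only the operators in \eqref{split}. Let $\fg$ be a connected $\cM$-gebra, and put $U(\fg)=\bigoplus_if_i\fg^{\ot d_i}$. For $\bi=(i_1,\dots,i_m)$ write $f_\bi,\alpha_\bi,\kappa_\bi$ for the tensor products, and $d_\bi=\sum d_{i_k}$. Then $U(\fg)^{\ot m}=\bigoplus_\bi f_\bi\fg^{\ot d_\bi}$. Let $b\in\cN(m,n)$ act by the matrix
\[
b_{\bj\bi}=\kappa_\bj\,b\,\alpha_\bi\in\cM(d_\bi,d_\bj).
\]
This entry lies in $\cM_{\ge d_\bj}$. Since $\fg$ is connected, a given tensor is killed by all but finitely many entries, so the action is defined.

By \eqref{split}, for every $r$ we have
\[
(b'b)_{\bk\bi}\equiv\sum_{d_\bj<r}b'_{\bk\bj}\,b_{\bj\bi}\pmod{\cM_{\ge r}} .
\]
Taking $r$ large for a given tensor shows that the action respects composition. It respects tensor products by construction. It respects identities and permutations by the first relation in \eqref{split}. If $b\in\cN_{\ge r}$, then all its entries lie in $\cM_{\ge r}$. So $U(\fg)$ is a connected $\cN$-gebra, that is, a connected bialgebra. It is functorial in $\fg$.

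For a connected bialgebra $\cH$, the operator $b$ acts on $U(e\cH)$ as $(\alpha^{-1})^{\ot n}b\,\alpha^{\ot m}$. Hence $\alpha:U(e\cH)\to\cH$ is a natural isomorphism of bialgebras.

Conversely, $e=\alpha_0$ acts on $U(\fg)$ by the matrix $\kappa_j\alpha_0\alpha_i=[j=0]\,e\alpha_i$. So $eU(\fg)$ is the summand $\fg$ of index $0$. An element $b\in\cM(m,n)$ acts on this summand by $\kappa_\bj e^{\ot n}b$. This is $b$ for $\bj=(0,\dots,0)$ and zero otherwise. Thus $eU(\fg)=\fg$ as $\cM$-gebras.

\subsection{Proof of (c)}
Let $e'$ be another Eulerian idempotent. In the cover, $w=e'e+(\id-e')(\id-e)$ lies in $\id+\cJ$, so it is invertible. We have $we=e'w$. The map $b\mapsto w^{\ot n}b\,(w^{-1})^{\ot m}$ is the required isomorphism.

Under \Hone, an element of $\cM(1,1)$ acts on $V\subset\cZ(V)$ by its term of width $1$, which is a scalar. If the element is an idempotent $p$, then either $p$ or $e-p$ is an idempotent of $\cJ$. That idempotent is zero by Lemma \ref{nil}. This completes the proof of Theorem \ref{main}. \qed

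\section{Consequences of the structure theorem}

We check that Loday's theorem is a special case, and extend its cofreeness statement. Then we determine the size of $\cM$.

\begin{cor}[Good triples]\label{loday}
Assume \Hone{} and \Hproj, and that $\varphi(V)$ is surjective for all $V$. Then $\cM$ is the prop of the primitive operad $\cP$. Every connected bialgebra $\cH$ satisfies $e\cH=\Prim\cH$, is the enveloping $\cA$-algebra of $\Prim\cH$, and is isomorphic to $\cC^c(\Prim\cH)$ as a coalgebra.
\end{cor}

\begin{proof}
Here $\cZ=\cC^c$, and the bijection $\beta:\cH\to\cC^c(e\cH)$ is the coalgebra map induced by $e$. It restricts to a bijection $e:\Prim\cH\to e\cH$. As $e$ fixes primitive elements, $e\cH=\Prim\cH$. In particular $e\cA=\cP$.

An element $b\in\cM(m,n)$ now equals $ae^{\ot m}$, where $a\in\cA^{\ot n}(m)$ is its term of width $m$. Evaluation on $\cA(V)$ shows that $a$ is unique and lies in $\cP^{\ot n}(m)$. Every such $a$ occurs, because $\cA(\Prim\cH)\to\cH$ is a bialgebra map. So $\cM(m,n)=\cP^{\ot n}(m)$ and $\cM_{\ge m+1}(m,n)=0$. Thus connected $\cM$-gebras are just $\cP$-algebras.

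Let $\fg=\Prim\cH$, and let $U_0(\fg)$ be its enveloping algebra. This is the quotient of $\cA(\fg)$ which identifies each element of $\cP(\fg)$ with its value in $\fg$. Theorem \ref{main}(a) for $\cA(\fg)$ shows that the $\mu_i$ give a surjection $\cZ(\fg)\to U_0(\fg)$. Its composite with $U_0(\fg)\to\cH$ is the bijection $\alpha$. Hence $U_0(\fg)\cong\cH$.
\end{proof}

\begin{cor}[Freeness and cofreeness]
Assume \Hone{} and characteristic zero. Let $\cA'\to\cA$ (resp.\ $\cC'\to\cC$) be an operad morphism and $Y$ an $\mathbf S$-module. Suppose that $\cZ(V)$ is naturally the free $\cA'$-algebra (resp.\ the cofree connected $\cC'$-coalgebra) on $Y(V)$. Then every connected bialgebra $\cH$ is the free $\cA'$-algebra (resp.\ the cofree connected $\cC'$-coalgebra) on $Y(e\cH)$.
\end{cor}

\begin{proof}
Lift $Y\to\cZ$ to $\cA$ and extend it to a map of $\cA'$-algebras $\cZ\to\cA$. This is an equivariant lifting, and for this choice $\alpha$ is a map of $\cA'$-algebras.

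Dually, extend $\cZ\to Y$ to $\cC^c$. This induces a retraction $\rho:\cC^c\to\cZ$ which is a map of $\cC'$-coalgebras. The coordinates of $\rho$ in \eqref{schur} are given by cooperations $\delta_i$ satisfying \eqref{duality}. For this choice $\beta$ is the composite of $\cC'$-coalgebra maps $\cH\to\cC^c(e\cH)\xrightarrow{\rho}\cZ(e\cH)$.
\end{proof}

\subsection{Generators of the minimal prop}\label{gens}
For the rest of this section assume \Hplus, and that the characteristic is zero or the type is nonsymmetric. The bialgebra $E(V)=\cA(\cC^c(V))$ contains $\cA(V)$. Apply Lemma \ref{biideal} to its projection onto $V$. The induced map $\psi:E(V)\to\cC^c(V)$ is the identity on $\cC^c(V)$, so it makes $\cC^c(V)$ a quotient bialgebra of $E(V)$.

Define $\mathbf S$-modules $\cP=e\cA$ and $\cQ^c=e\cC^c$. Theorem \ref{main}(a) gives
\[
\cA\cong\cZ\circ\cP,\qquad\cC^c\cong\cZ\circ\cQ^c .
\]
The dual $\cQ$ of $\cQ^c$ embeds in $\cC$ by the transpose of $e$. For $\mu\in\cP(k)$ and $\delta\in\cQ(k)$ put $\bar\mu=e\mu e^{\ot k}$ and $\bar\delta=e^{\ot k}\delta e$. The formal sums of monomials of width $r$ in these operators, with $m$ inputs and $n$ outputs, form the space $\cP^{\ot n}(r)\ot_{S_r}\cQ^{\ot m}(r)$.

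\begin{thm}[Normal form]\label{normal}
Under the assumptions of \ref{gens}, summing series of monomials in the $\bar\mu$ and $\bar\delta$ gives an isomorphism of filtered spaces
\[
\prod_{r}\cP^{\ot n}(r)\ot_{S_r}\cQ^{\ot m}(r)\;\cong\;\cM(m,n).
\]
\end{thm}

\begin{proof}
We evaluate operators on $E^{\ot m}(r)$. Monomials of width greater than $r$ vanish there. Write a monomial of width $r$ as $ac$, with $c$ made of cooperations and $a$ of permutations and operations. Then $c$ takes values in $E^{\ot r}(r)$. This is the multilinear part of $V^{\ot r}$, which we identify with $\KK[S_r]$, and $\psi^{\ot r}$ is the identity on it.

It follows that any $b\in\cN_{\ge r}(m,n)$ acts on $E^{\ot m}(r)$ as $\psi^{\ot m}$ followed by a unique map
\[
\sigma_r(b)\in\Hom_{S_r}\big((\cC^c)^{\ot m}(r),\,\cA^{\ot n}(r)\big).
\]
Since $\psi$ and the inclusion of $\cA(V)$ are bialgebra maps,
\begin{equation}\label{symbol}
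\sigma_r(b'bb'')=b'\,\sigma_r(b)\,b''\qquad(b',b''\in\cN).
\end{equation}

Consider the composite
\[
\cA^{\ot n}(r)\ot_{S_r}\cC^{\ot m}(r)\twoheadrightarrow\gr_r\cN(m,n)\xrightarrow{\ \sigma_r\ }\Hom_{S_r}\big((\cC^c)^{\ot m}(r),\cA^{\ot n}(r)\big).
\]
We have $\cA^{\ot n}(r)=\Hom_{S_r}(\KK[S_r],\cA^{\ot n}(r))$ and $\cC^{\ot m}(r)=\Hom_{S_r}((\cC^c)^{\ot m}(r),\KK[S_r])$. In these terms the composite is the composition of module maps. It is bijective because $\cA^{\ot n}(r)$ is projective. So both arrows are bijective.

Now compose with $e^{\ot n}$ and $e^{\ot m}$. By \eqref{symbol} we get
\begin{equation}\label{grM}
\sigma_r:\gr_r\cM(m,n)\cong\Hom_{S_r}\big((\cQ^c)^{\ot m}(r),\cP^{\ot n}(r)\big).
\end{equation}
By \eqref{symbol} again, the symbol of a monomial in the $\bar\mu$ and $\bar\delta$ is the corresponding composite $(\cQ^c)^{\ot m}(r)\to\KK[S_r]\to\cP^{\ot n}(r)$. The module $\cP^{\ot n}(r)$ is a summand of $\cA^{\ot n}(r)$, hence projective. So the map in the statement is bijective on associated graded spaces. Both sides are complete and separated, and the result follows.
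\end{proof}

\begin{cor}[Recognizing the minimal prop]\label{recM}
Keep the assumptions of \ref{gens}. Let $\cQ'^c$-$\cP'$ be a type satisfying \Hzero. Suppose that certain elements of $\cM$ make $e\cH$ a bialgebra of this type for every connected $\cH$. Suppose also that the induced maps $\cP'(V)\to e\cA(V)$ and $e\cC^c(V)\to\cQ'^c(V)$ are bijective. Then $\cH\mapsto e\cH$ is an equivalence onto the connected $\cQ'^c$-$\cP'$-bialgebras.
\end{cor}

\begin{proof}
The bialgebra $e\cH$ is connected, since $\cM(1,n)\subset\cN_{\ge n}$. So there is a morphism of filtered props $\cN'\to\cM$, where $\cN'$ belongs to the new type. The space $\cP'^{\ot n}(r)\ot_{S_r}\cQ'^{\ot m}(r)$ surjects onto $\gr_r\cN'(m,n)$. By \eqref{symbol}, \eqref{grM} and the hypothesis, it maps bijectively onto $\gr_r\cM(m,n)$. Hence $\cN'\to\cM$ is a filtered isomorphism, and Theorem \ref{main}(b) applies.
\end{proof}

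\section{Generalized bialgebras in arbitrary characteristic}

We show that \Hproj{} is necessary for the existence of $e$. Then we prove the form of the PBW theorem which survives without it.

\begin{prop}\label{sharp}
An Eulerian idempotent exists if and only if \Hproj{} holds.
\end{prop}

\begin{proof}
Sufficiency is part of Theorem \ref{main}. Let $e$ be Eulerian. Its term of width $1$ is the identity. So for $n\ge2$ the identity of $\cZ(n)$, which is the action of $\id-e$, is a finite sum of monomials of widths $2\le r\le n$. Such a monomial factors equivariantly through $\cZ^{\ot r}(n)$. This module is a sum of modules induced from $\cZ(n_1)\ot\dots\ot\cZ(n_r)$ with all $n_j<n$, so it is projective by induction on $n$. Thus $\cZ(n)$ is a retract of a projective module.
\end{proof}

For cocommutative Hopf algebras in characteristic $p$, the module $\cZ(p)$ is trivial, hence not projective. This agrees with the absence of a natural PBW isomorphism noted in \cite{DT}.

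A bialgebra is \emph{weighted} if it has a grading by positive integers which is preserved by all operations and cooperations. It is then connected.

\begin{lemma}\label{filtr}
{\rm(i)} If $\cH$ is connected, the graded space $\gr^F\cH$ of the filtration $F$ is a bialgebra of the same type, with primitive part $\gr^F_1\cH$.

\noindent{\rm(ii)} If $G$ is weighted, then $\gr^aG=\bigoplus_rG^r/G^{r+1}$ is a bialgebra of the same type, generated by $G/G^2$.
\end{lemma}

\begin{proof}
Give tensor powers the product filtration. If the operations and cooperations respect a filtration, the relations pass to the associated graded space.

(i) The operations respect $F$ by \eqref{opF}. Choose complements $F_r\cH=F_{r-1}\cH\oplus L_r$. The cooperations of arity $r$ have zero common kernel on $L_r$. Let $y\in\cH^{\ot m}$ have a nonzero component in $L_{r_1}\ot\dots\ot L_{r_m}$, with $s=\sum r_j$ maximal. Some $\delta_1\ot\dots\ot\delta_m$ with $|\delta_j|=r_j$ is nonzero on this component, and it kills all the others. If $y=\delta x$ with $x\in F_r\cH$, this forces $s\le r$. So the cooperations respect $F$.

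If $x\in F_r\cH\smallsetminus F_{r-1}\cH$, some $\delta x$ with $|\delta|=r$ is a nonzero element of $(F_1\cH)^{\ot r}$. It stays nonzero in the graded space. This gives the primitive part.

(ii) The operations clearly respect the filtration, and $G/G^2$ generates. If $|\mu|\ge r$, then $\delta\mu$ is a sum of monomials of width at least $r$. Their values have filtration at least $r$.
\end{proof}

\begin{thm}[Filtered PBW theorem]\label{degen}
Let $\cC^c$-$\cA$ be any type satisfying \Hzero{} over any field, and let $\cH$ be a connected bialgebra. The filtration $F$ has a natural refinement, finite on each $F_n\cH/F_{n-1}\cH$, whose associated graded bialgebra is $\cZ(V)$ for a vector space $V$ depending functorially on $\cH$.
\end{thm}

\begin{proof}
As in \cite{B} we use the two filtrations in turn, but here the process is iterated. Put $G_{(1)}=\gr^F\cH$, and call its grading the weight. Put $G_{(n+1)}=\gr^F\gr^aG_{(n)}$, with the inherited weight.

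Call a weighted bialgebra $G$ \emph{$n$-reduced} if $G=\Prim G\oplus G^2$ in weights at most $n$. Every weighted bialgebra is $1$-reduced. Suppose that $G$ is $n$-reduced, and put $G'=\gr^aG$ and $G''=\gr^FG'$. We claim that $G''$ is canonically equal to $G$ in weights at most $n$, and is $(n+1)$-reduced.

In weights at most $n$, induction on the weight shows that $G$ is generated by $\Prim G$. The proof of Lemma \ref{recZ} then identifies $G$ with $\cZ(\Prim G)$ in these weights. On a Nichols bialgebra, $F_r$ is the part of degree at most $r$, and the $r$-th power is the part of degree at least $r$. So both filtrations are split by the degree, which proves the first assertion.

By Lemma \ref{filtr}(i), $\Prim G''=\gr_1^FG'$, and this meets $(G'')^2$ in zero. It remains to show that, in weight $n+1$, the space $\gr^F_kG'$ lies in $(G'')^2$ for $k\ge2$. Call the grading of $G'$ given by $\gr^a$ the degree. The subspaces $F_kG'$ are graded for it.

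Let $x\in G'$ have weight $n+1$ and degree $j$, so that $x\in F_jG'$. If $x$ is not primitive, then $\delta x\neq0$ for some nontrivial $\delta$. This tensor has total degree $j$, and its factors have weight at most $n$, where $F$ is split by the degree. Since $\delta$ respects $F$, we get $x\notin F_{j-1}G'$. Hence for $k\ge2$ the weight $n+1$ part of $\gr_k^FG'$ is spanned by classes of elements of degree $k$. These are sums of $k$-ary products of elements of degree $1$, which are primitive. Their classes lie in $(G'')^2$, and the claim is proved.

The weight $n$ part of $G_{(k)}$ is therefore constant for $k\ge n$. It is obtained from $F_n\cH/F_{n-1}\cH$ by finitely many natural finite filtrations. The limit bialgebra is $n$-reduced for all $n$, so Lemma \ref{recZ} applies to it.
\end{proof}

\begin{cor}
Let $\cH=\bigoplus_{n\ge1}\cH_n$ be a graded bialgebra with finite dimensional components, and let $b\in\cN(1,1)$. The characteristic polynomial of $b$ on $\cH_n$ depends only on $b$ and on $\dim\cH_1,\dots,\dim\cH_n$.
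\end{cor}

\begin{proof}
All the filtrations above are by graded subspaces, and $\cH_n\subset F_n\cH$. Passing to an associated graded space preserves dimensions and characteristic polynomials. So we may assume $\cH=\cZ(V)$ with $V$ graded. Then $\dim\cH_n-\dim V_n$ is a function of $\dim V_1,\dots,\dim V_{n-1}$. Hence the dimensions of $\cH$ determine those of $V$ recursively.
\end{proof}

For the Adams operators of a Hopf algebra in characteristic zero, this is due to Aguiar and Lauve \cite{AL}.

\section{Examples}

In none of the following types is $\varphi$ surjective or injective. In each of them the relations between generators exchange two layers, so \Hzero{} holds by the argument of Lemma \ref{cover}.

\subsection{The Hopf relation}
Let $\KK$ have characteristic zero. Consider a binary product $\mu$ and a binary coproduct $\delta$ on $\cH$ such that $x\mapsto x\ot1+1\ot x+\delta x$ is multiplicative on $\KK1\oplus\cH$. We assume neither associativity nor coassociativity. Then \Hplus{} holds as in Lemma \ref{cover}. By Lemma \ref{recZ}, $\cZ(V)=\bigoplus_{n\ge1}S^n(V)$.

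The operator $\mu\delta$ acts on $S^n(V)$ by $2^n-2$. So its Fitting projection is an Eulerian idempotent, and Theorem \ref{main}(a) takes the following form. \emph{For any connected $\cH$, put}
\[
\fg=\bigcup_k\Ker(\mu\delta)^k .
\]
\emph{Then the symmetrized products, with a fixed bracketing in each arity, give a bijection}
\[
\bigoplus_{n\ge1}S^n(\fg)\longrightarrow\cH .
\]

The type of associative and coassociative bialgebras also satisfies \Hplus, with the same $\cZ$. The factorization $As\cong Com\circ Lie$ gives $\cP\cong\cQ\cong Lie$ as $\mathbf S$-modules, by induction on the arity. So $\gr_r\cM(m,n)\cong Lie^{\ot n}(r)\ot_{S_r}Lie^{\ot m}(r)$, in agreement with \cite{EK,EE}.

\subsection{Duplicial bialgebras with two coproducts}
Consider two products $\prec,\succ$ and two coproducts $\delta_\prec,\delta_\succ$ satisfying
\begin{equation}\label{duprel}
(x\circ y)\bullet z=x\circ(y\bullet z),\qquad(\delta_\circ\ot\id)\delta_\bullet=(\id\ot\delta_\bullet)\delta_\circ .
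\end{equation}
If these hold for all four pairs $(\circ,\bullet)$, the operad is $As^2$. If the pair $(\prec,\succ)$ is omitted, it is the duplicial operad $Dup$. For each coproduct $\delta$ and each product $*$ impose
\begin{equation}\label{nui}
\delta(x*y)=x\ot y+\delta(x)*y+x*\delta(y).
\end{equation}
Here $y$ multiplies the last tensor factor and $x$ the first. These two types were singled out in \cite[\S5.8]{L} as a noncommutative analogue of quantization, with the expectation that infinitesimal bialgebras would appear.

\begin{thm}\label{dup}
Over any field, connected $Dup^c$-$Dup$-bialgebras are equivalent to connected bialgebras with one binary product and one binary coproduct, subject only to
\begin{equation}\label{inf}
\Delta(x\cdot y)=\Delta(x)\cdot y+x\cdot\Delta(y).
\end{equation}
Connected $(As^2)^c$-$As^2$-bialgebras are equivalent to those which are moreover associative and coassociative, that is, to connected infinitesimal bialgebras in the sense of \cite{A}.
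\end{thm}

\begin{proof}
We first check \Hplus. On the free algebra with two products over a coalgebra $D$, formula \eqref{nui} defines the coproducts. Let $R$ and $T$ be the differences of the two sides of the first and second relation in \eqref{duprel}. Writing $\delta x=x'\ot x''$, direct expansion gives
\[
\delta R(x,y,z)=x'\ot R(x'',y,z)+R(x,y,z')\ot z'',\qquad T(x*y)=T(x)*y+x*T(y).
\]
By the first formula the coproducts descend to $\cA(D)$. By the second, $T$ vanishes there.

Take the reduced tensor module with both products equal to concatenation and both coproducts equal to deconcatenation. By Lemma \ref{recZ} it is $\cZ(V)$. Let $e=\sum_{n\ge1}(-1)^{n-1}\id^{\star n}$, where $\star$ is the convolution for $(\succ,\delta_\succ)$. Loday and Ronco \cite[\S2]{LR} proved that, on a connected associative and coassociative bialgebra satisfying \eqref{nui}, this series projects onto the primitives along the products. So $e$ projects onto $\fg=\Ker\delta_\succ$ along $\cH\succ\cH$. In particular it is Eulerian.

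Put $x\cdot y=x\prec y-x\succ y$ and $\partial=\delta_\prec-\delta_\succ$. By \eqref{nui}, each of $\delta_\succ$, $\delta_\prec$, $\partial$ satisfies \eqref{inf} on $\cH$. In particular $\fg\cdot\fg\subset\fg$. Define $\Delta=(e\ot e)\partial$ on $\fg$.

The relations \eqref{duprel} give $\partial\fg\subset\fg\ot\cH$ and $(x\succ z)\cdot y=x\succ(z\cdot y)$. The latter implies $e(w\cdot y)=e(w)\cdot y$ for $w\in\cH$ and $y\in\fg$. Applying $e\ot e$ to the relation \eqref{inf} for $\partial$ now gives \eqref{inf} for $\Delta$. In the case of $As^2$ the product $\cdot$ is associative. There we also have $\partial\fg\subset\fg\ot\fg$, so $\Delta$ is the restriction of $\delta_\prec$ and is coassociative.

It remains to check the two bijections in Corollary \ref{recM}. By \cite[Theorem 5.2.5 and \S5.5.1]{L}, the kernel of $\delta_\succ$ in $Dup(V)$, resp.\ $As^2(V)$, is the free magmatic, resp.\ associative, algebra on $V$ for the product $\cdot$. This is the first bijection.

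For the second we may take $V$ finite dimensional. The relations \eqref{duprel} and \eqref{nui} are self-dual, so the graded dual of the bialgebra $\cC^c(V)$ is $\cA(V^*)$. Transposition preserves $e$ and exchanges $\Delta$ with $\cdot$. Thus the second map is the transpose of the first.
\end{proof}

\subsection{A minimal prop which does not come from operads}
Theorems \ref{normal} and \ref{dup} suggest that $\cM$ might always be the filtered prop of natural operators of a type $\cQ'^c$-$\cO$ satisfying \Hzero{} and \Hone.

For any type with these two properties, evaluation at $v_1\ot\dots\ot v_n$ identifies $\cN(n,1)/\cN_{\ge n+1}(n,1)$ with the space of $n$-ary operations. In the same way it identifies $\cM(n,1)/\cM_{\ge n+1}(n,1)$ with $(e\cA)(n)$. So the suggestion would provide an operad morphism $\cO\to\cM(-,1)$ for which $e\cA(V)$ is the free $\cO$-algebra on $V$. We show that such a morphism need not exist.

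Let $\cA$ be generated by binary operations $a,b$ and a ternary operation $z$, with the single relation $b(a(x,y),w)=0$. Let $\cC$ be free on a binary cooperation $\delta$ and a ternary cooperation $\zeta$. The compatibility relations are
\[
\zeta z=\id^{\ot3},\qquad\zeta a=\delta\ot\id,\qquad\zeta b=0,\qquad\delta a=\delta b=\delta z=0 .
\]
This type is nonsymmetric. The algebra $\cA(D)$ has a basis of planar trees in which no vertex $b$ has a vertex $a$ as its first input. Both cooperations vanish on the image of $b$, so the formulas define them on $\cA(D)$. Hence \Hplus{} holds.

\begin{prop}\label{counter}
For this type, over any field, there is no operad morphism $\cO\to\cM(-,1)$ which makes $e\cA(V)$ the free $\cO$-algebra on $V$ for all $V$.
\end{prop}

\begin{proof}
By Lemma \ref{recZ}, $\cZ(V)$ is the free algebra on $z$, with $a=b=\delta=0$. So $e=\id-z\zeta$ is Eulerian, and $e\cH=\Ker\zeta$. By Theorem \ref{main}(c) and its proof, we may use this idempotent.

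Suppose that $\cO$ exists. There are $a',b'\in\cO(2)$ whose values on $(v_1,v_2)$ are $a(v_1,v_2)$ and $b(v_1,v_2)$. Their terms of width $2$ are $a$ and $b$. So they agree with $a$ and $b$ on pairs of primitive elements, in any connected bialgebra. Since $a(v_1,v_2)$ is primitive, we get $b'(a'(v_1,v_2),v_3)=0$. By freeness this relation holds in $\cO$.

Let $D$ have basis $x,p,q,y,w$, with $\delta x=p\ot q$ and all other values of $\delta$ and $\zeta$ zero. Put $\cH=\cA(D)$. These five elements lie in $e\cH$. Let $u=a'(x,y)\in e\cH$. Then
\[
u=a(x,y)+u',
\]
where $u'$ comes from the monomials of width $3$ and is a multilinear expression in $p,q,y$.

We have $0=\zeta u=p\ot q\ot y+\zeta u'$. On the subalgebra generated by $p,q,y$, the map $\zeta$ kills the trees with root $a$ or $b$. Hence $u'=-z(p,q,y)+u''$, where $u''$ is a combination of trees with root $a$ or $b$. Also $\delta u=0$, so $u$ is primitive. Therefore
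\[
0=b'(a'(x,y),w)=b(u,w)=-b(z(p,q,y),w)+b(u'',w).
\]
The tree $b(z(p,q,y),w)$ is a basis element which does not occur in $b(u'',w)$. This is a contradiction.
\end{proof}

\end{document}
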